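\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}

\def\F{{\mathbb{F}}}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\adim{\textsf{adim}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the quantitative multi-colored Motzkin-Rabin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a finite set of points in $\R^d$ or $\C^d$, colored with $n$ colors.
Assume that each point is joined to at least a $\delta$ fraction of its own color
class by lines on which a second color appears. Dvir and Tessier-Lavigne
\cite{DTL15} bounded the dimension of such a set by a function of $\delta$ and
$n$ that is exponential in $n$. We give a short, self-contained proof of their
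theorem, based on maximizing one function of a matrix. It yields the bound
$4n/\delta$, which is optimal up to a constant factor and confirms their
conjecture that a polynomial bound holds.
\end{abstract}

\section{Introduction}

Color a finite set of points in the real plane red and blue, in such a way that
both colors appear on every line through two of the points. The Motzkin-Rabin
(MR) theorem says that the set must then be collinear. Its history, and its
relation to the Sylvester-Gallai theorem, can be found in \cite{BM90}. This note
concerns a version with any number of colors, in which only a fraction of the
pairs of equally colored points are assumed to see another color on their line.

Throughout, $\F$ is either $\R$ or $\C$, and a line is an affine line. For
$S \subset \F^d$ we write $\dim(S)$ and $\adim(S)$ for the dimensions of the
linear and affine spans of $S$, so that $\adim(S) \leq \dim(S)$. The following
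notion is from \cite{DTL15}.

\begin{define}[$(\delta,n)$-MR configuration]\label{def-MR}
Let $V \subset \F^d$ be a finite set, partitioned into color classes
$V_1,\ldots,V_n$, and let $\delta>0$. Two distinct points of $V_i$ are
{\em partners} if the line through them meets $V \setminus V_i$. We call
$V_1,\ldots,V_n$ a {\em $(\delta,n)$-MR configuration} if, for all $i$, every
point of $V_i$ has at least $\delta|V_i|$ partners.
\end{define}

Empty classes can be discarded, so we assume there are none. In particular,
$\delta<1$. Barak, Dvir, Wigderson and Yehudayoff \cite{BDWY11} bounded the
dimension of these configurations for $n=2$. For general $n$, the main theorem of
Dvir and Tessier-Lavigne \cite{DTL15} states that there is an absolute constant
$C$ with
\begin{equation}\label{eq-DTL}
\adim(V) \leq \frac{C}{\eps^2}\left(1+\frac{1}{\delta-\eps}\right)^n
\qquad \text{for all } 0<\eps<\delta .
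\end{equation}
They conjectured that the right side can be replaced by a polynomial in
$n/\delta$. We prove the following.

\begin{thm}[Main theorem]\label{thm-main}
Every $(\delta,n)$-MR configuration $V = V_1 \cup \ldots \cup V_n$ in $\R^d$ or
$\C^d$ satisfies
$$\adim(V) \leq \dim(V) \leq \frac{4n}{\delta}.$$
\end{thm}

This gives (\ref{eq-DTL}) with $C=4$: since $0<\eps<\delta<1$, we have
$1/\delta \leq 1/\eps^2$ and $n \leq 2^n \leq (1+1/(\delta-\eps))^n$. Apart from
the constant, the bound cannot be improved for any $n \geq 2$ and
$0<\delta<1$.\footnote{Let $m=\lceil 1/\delta\rceil-1$, so that
$1/(2\delta) \leq m<1/\delta$. Split the colors into $\lfloor n/2\rfloor$ groups
of size two or three. Give each group $m$ lines, with all $m\lfloor n/2\rfloor$
lines spanned by disjoint pairs of vertices of a simplex. On each line place $r$
points of every color in its group. Each class has $mr$ points, and each point
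has $r-1$ partners, which is at least $\delta mr$ for large $r$. The affine
dimension is $2m\lfloor n/2\rfloor-1 \geq n/(6\delta)$.}

The proof of (\ref{eq-DTL}) in \cite{DTL15} is the only earlier one that we know
for general $n$. It rests on the rank bound for design matrices
\cite{BDWY11,DSW12}, itself proved by matrix scaling, and on systems of triples
built from Latin squares. It then divides the colors into blocks according to
their sizes and solves a recursion over the blocks. None of these ingredients is
needed here. If the dimension is too large, one maximization attaches unit
vectors to some of the points, so that their inner products are small on
average. Lines with two colors force the inner products to be large, and one
double count gives a contradiction. We use only compactness and basic linear
algebra.

Several of the ideas come from earlier work. Spreading out vectors by a linear
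map followed by normalization is due to Barthe \cite{Bar98} and Forster
\cite{For02}. Dvir, Saraf and Wigderson \cite{DSW14} and Dvir and Hu \cite{DH14}
played this against the correlations forced by local dependencies. The closest
argument to ours is that of Kroeker and Lund \cite{KL26}, for uncolored point
sets. They take the quotient by a dense subspace, apply a form of Barthe's
theorem, and add up squared inner products line by line; they credit de Borbon
and Panov with such a count in the case without a quotient. Our count is a
colored form of theirs, with the same two types of lines. The function we
maximize has the form of the likelihood of a multivariate $t$-distribution,
studied by Kent and Tyler \cite{KT91}. What we add is, first, that maximizing
this function over growing balls replaces both the quotient and Barthe's theorem.
Second, giving all colors the same total weight lets one handle classes of
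arbitrary sizes in a single step.

Section~\ref{sec-prelim} fixes notation and recalls one elementary inequality.
Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

We use the standard inner product on $\F^d$, and $\|\cdot\|$ denotes the
Euclidean norm of a vector or the operator norm of a matrix. The next lemma, a
case of the Welch bound \cite{Wel74}, says that three or more unit vectors in a
plane cannot be nearly orthogonal.

\begin{lem}\label{lem-plane}
If the unit vectors $y_1,\ldots,y_m$ span a space of dimension at most two, then
$$\sum_{j \neq l} |\ip{y_j}{y_l}|^2 \geq \frac{m(m-2)}{2},$$
where the sum is over ordered pairs.
\end{lem}
\begin{proof}
The Gram matrix is Hermitian, has trace $m$ and has rank at most two. The sum of
the squared absolute values of its entries equals the sum of the squares of its
eigenvalues, and so is at least $m^2/2$. The diagonal entries contribute $m$.
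\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We need two lemmas. The first constructs the unit vectors, and does not involve
the colors.

\begin{lem}\label{lem-vectors}
Let $V$ be a finite set that spans $\F^d$, with weights $\mu(v)>0$ such that
$\sum_{v \in V}\mu(v)<d$. Then there are a nonempty set $X \subset V$ and unit
vectors $y_v \in \F^d$, $v \in X$, with the following properties.
\begin{enumerate}
\item For every unit vector $e$ we have
$\sum_{v \in X}\mu(v)|\ip{y_v}{e}|^2 \leq 1$.
\item For every line $L$ that meets $X$, either
\begin{enumerate}
\item all points of $L \cap V$ are in $X$, and their vectors $y_v$ span a space
of dimension at most two; or
\item exactly one point of $L \cap V$ is not in $X$, and the vectors $y_v$ of the
other points are parallel.
\end{enumerate}
\end{enumerate}
\end{lem}
\begin{proof}
For a $d \times d$ matrix $T$ over $\F$, put
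$$\Phi(T)=\frac{|\det T|^2}{\prod_{v \in V}(1+\|Tv\|^2)^{\mu(v)}}.$$
For $k=1,2,\ldots$ let $T_k$ maximize this continuous function on the compact set
$\{T : \|T\| \leq k\}$. As $V$ is finite, we may pass to a subsequence along
which each $v \in V$ behaves in one of two ways: either $T_kv$ stays bounded, or
$\|T_kv\| \to \infty$ and $T_kv/\|T_kv\|$ converges to a unit vector $y_v$. Let
$X$ be the set of points of the second kind.

For a constant $c>0$ independent of $k$ we have
$$|\det T_k|^2 \geq \Phi(T_k) \geq \Phi(kI) \geq c\,k^{2(d-\sum_v \mu(v))}
\to \infty.$$
Since $V$ contains a basis, the vectors $T_kv$ cannot all stay bounded. Hence $X$
is nonempty.

To prove property 1, fix $k$, a unit vector $e$ and $0<s<1$. Let $S$ be the
linear map that multiplies $e$ by $\sqrt{1-s}$ and fixes $e^\perp$ pointwise.
Then $|\det S|^2=1-s$ and $\|Sx\|^2=\|x\|^2-s|\ip{x}{e}|^2$ for all $x$. In
particular $\|ST_k\| \leq k$, so $\Phi(ST_k) \leq \Phi(T_k)$. After dividing by
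$\Phi(T_k)>0$, this becomes
$$1-s \leq \prod_{v \in V}(1-s\,p_v)^{\mu(v)},
\qquad \text{where } p_v=\frac{|\ip{T_kv}{e}|^2}{1+\|T_kv\|^2}.$$
Both sides equal $1$ at $s=0$, and comparing their derivatives there gives
$\sum_{v \in V}\mu(v)p_v \leq 1$. Now drop the terms with $v \notin X$ and let
$k \to \infty$. For $v \in X$ we have $p_v \to |\ip{y_v}{e}|^2$, and property 1
follows.

To prove property 2, suppose first that $L \cap V \subset X$. The line $L$ lies
in a linear subspace of dimension at most two, so any three of the vectors
$T_kv/\|T_kv\|$ with $v \in L \cap V$ are linearly dependent. Their limits are
dependent too, which gives (a). Otherwise, take $w \in (L \cap V)\setminus X$ and
$v \in L \cap X$. Every $u \in L \cap V$ other than $w$ can be written as
$u=tv+(1-t)w$ with $t \neq 0$. In the identity
$$T_ku=t\,T_kv+(1-t)\,T_kw,$$
the last term stays bounded while $\|T_kv\| \to \infty$. Therefore $u \in X$ and
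$y_u=(t/|t|)\,y_v$, which gives (b).
\end{proof}

For $u,v \in X$ write $g(v,u)=|\ip{y_v}{y_u}|^2$. The second lemma bounds from
below the contribution of one line that carries more than one color.

\begin{lem}\label{lem-line}
In the setting of Lemma~\ref{lem-vectors}, let $U \subset V$ and $Y=U \cap X$. If
a line $L$ contains a point of $V \setminus U$, then
$$\sum_{v \in L \cap Y}\ \sum_{u \in (L \cap X)\setminus\{v\}} g(v,u)
\geq \frac14\,|L \cap Y|\,\big(|L \cap U|-1\big).$$
\end{lem}
\begin{proof}
Let $a=|L \cap Y|$. We may assume $a \geq 1$, so that $L$ meets $X$. In case (b)
every term equals $1$, and the sum is
$a(|L \cap V|-2) \geq a(|L \cap U|-1)$.

In case (a) we have $|L \cap U|=a$. Apply Lemma~\ref{lem-plane} to the vectors of
these $a$ points and of one point of $L \cap (V \setminus U)$. The sum of $g$
over the {\em unordered} pairs of these $a+1$ points is then at least
$(a+1)(a-1)/4$. Each such pair has a member in $Y$, and so it occurs in our sum
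at least once. Thus our sum is at least $a(a-1)/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

Restricting to the span of $V$, we may assume that $V$ spans $\F^d$. Suppose that
$d>4n/\delta$. Give each point $v \in V_j$ the weight
$\mu(v)=4/(\delta|V_j|)$. The total weight is $4n/\delta<d$, so
Lemma~\ref{lem-vectors} provides a nonempty set $X$ and vectors $y_v$. Among the
classes that meet $X$, let $V_i$ be a largest one, and put $Y=V_i \cap X$. We
estimate
$$E=\sum_{v \in Y}\ \sum_{u \in X \setminus\{v\}} g(v,u)$$
in two ways.

By the choice of $V_i$, every point of $X$ has weight at least
$4/(\delta|V_i|)$. Property 1 with $e=y_v$ therefore gives
$\sum_{u \in X}g(v,u) \leq \delta|V_i|/4$ for every $v \in Y$. Removing the term
$g(v,v)=1$ and summing over the nonempty set $Y$, we get
$$E<\frac{\delta}{4}\,|V_i|\,|Y|.$$

Next, let $L$ range over the lines that contain at least two points of $V_i$ and
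a point of $V \setminus V_i$. Two distinct points lie on only one line, so adding
up Lemma~\ref{lem-line} (with $U=V_i$) over these lines counts no term of $E$
twice. Hence
$$E \geq \frac14\sum_{L}|L \cap Y|\,\big(|L \cap V_i|-1\big)
=\frac14\sum_{v \in Y}\big|\{\text{partners of } v\}\big|
\geq \frac{\delta}{4}\,|V_i|\,|Y|.$$
The two estimates contradict each other, and so $d \leq 4n/\delta$. \qed

\end{document}
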